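\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\OO}{{\cal O}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title{{\bf On the exceptional curves of a general rational surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove that, on the blow-up of the complex projective plane at any number of very general points, any two $(-1)$-curves meet transversally and no three have a common point. Hence their plane images have only ordinary singularities. The proof works in every dimension, and shows that the Weyl divisors on a general point blow-up of $\PP^n$ have reduced tangent cones without common components. Finally we determine the tangencies and the triple points among all sections of a very general rational elliptic surface.
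\end{abstract}

\section{Introduction}

We work over $\CC$. Let $p=(p_1,\dots,p_r)$ be distinct points of $\PP^2$, and let $X=X(p)$ be the blow-up at these points. We write $H$ for the class of a line and $E_i$ for the curve over $p_i$. A {\it $(-1)$-curve} is a smooth rational curve of self-intersection $-1$. A property holds for {\it general} (resp.\ {\it very general}) $p$ if it holds outside one (resp.\ countably many) proper Zariski closed subsets of the parameter space.

The classes of the $(-1)$-curves on a very general $X$ were determined by Nagata [N]. They are infinite in number when $r\geq 9$, and $X$ has no other rational curve of negative self-intersection (cf.\ [dF]). So all intersection numbers among these curves are known. The numbers do not tell us how the curves meet.

\begin{question}
Let $p$ be very general. Is every finite union of $(-1)$-curves on $X$ a simple normal crossing divisor? In particular, are the singular points of the plane image of a $(-1)$-curve ordinary?
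\end{question}

For $r=6$ this is the classical fact that a general cubic surface has no Eckardt point, and for $r\leq 8$ only finitely many curves have to be examined. To our knowledge the answer was not known for any $r\geq 9$. The curves are rigid, so Bertini's theorem does not apply. Moreover their intersection numbers are unbounded, while $X$ has only $2r-8$ moduli.

Our main result answers the question for all $r$.

\begin{theorem}\label{main}
Let $p_1,\dots,p_r$ be very general points of $\PP^2$, or very general points of a given smooth plane cubic. Then the following hold on $X$.

$(1)$ Any two distinct $(-1)$-curves meet transversally.

$(2)$ No three distinct $(-1)$-curves have a common point.
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ be as in Theorem $\ref{main}$.

$(1)$ The plane image of a $(-1)$-curve of class $dH-\sum m_iE_i$, $d>0$, has $m_i$ smooth branches with distinct tangents at $p_i$. A finite union of such plane curves has only ordinary singularities, and those outside the $p_i$ are nodes.

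$(2)$ Let $F_1,\dots,F_r$ be disjoint $(-1)$-curves, all different from the $E_i$. Suppose that the Cremona transformation obtained by contracting them has degree $d$ and multiplicity $m_i$ at $p_i$. Then its Jacobian curve has an ordinary point of multiplicity $3m_i-1$ at each $p_i$, and is smooth elsewhere.
\end{corollary}

\begin{remark}
{\rm The earlier results closest to Theorem \ref{main} are the following.

(1) Ulmer and Urz\'ua [UU] prove that, on a very general elliptic surface with a section $P$ disjoint from the zero section $O$, all nonzero multiples of $P$ are transversal to $O$. For rational elliptic surfaces this gives one infinite series of transversal pairs with $r=9$.

(2) Greuel, Lossen and Shustin [GLS] construct a particular series of rational plane curves with nine ordinary multiple points. The papers [dF] and [Fo] study the tangent directions of a negative curve at an assigned point of multiplicity two or three. For the analogous problem on $K3$ surfaces see [Ch].

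(3) Specializing the points to a cubic is a classical device. It is applied to rational curves on $X$ in [GP], where the idea is attributed to Koll\'ar and to Caporaso and Harris. The normalization by sigma functions which we use in Section 3 is due to Kajiwara, Masuda, Noumi, Ohta and Yamada [KMNOY].}
\end{remark}

Theorem \ref{main} is deduced from a statement which holds in every dimension $n\geq 2$. Let $X(p)$ now be the blow-up of $\PP^n$ at $r\geq n+1$ distinct points. A {\it Weyl class} is a divisor class obtained from $E_1$ by standard Cremona transformations and permutations of the points (see Section 2). For general $p$ it contains exactly one effective divisor. This divisor is prime. We call it a {\it Weyl divisor} and denote it by the same letter as its class. Its restriction to $E_1\cong\PP^{n-1}$ is the projectivized tangent cone at $p_1$ of the corresponding hypersurface.

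\begin{theorem}\label{cone}
Let $F=dH-\sum m_iE_i$ and $G$ be distinct Weyl classes with positive multiplicities at $p_1$. Let $B$ be either $(\PP^n)^r$ or $D^r$, where $D\subset\PP^n$ is a given elliptic normal curve.

$(1)$ For general $p\in B$, the divisor $F|_{E_1}$ is reduced.

$(2)$ For general $p\in B$, the divisors $F|_{E_1}$ and $G|_{E_1}$ have no common component.

$(3)$ If $\gcd(m_1+1,m_2,\dots,m_r)=1$, then at the generic point of $B$ the divisor $F|_{E_1}$ is irreducible over the function field $\CC(B)$.
\end{theorem}

When $n=2$, part (3) says that monodromy permutes the $m_1$ tangent lines at $p_1$ transitively.

We also treat the nine base points of a pencil of cubics. Here the $(-1)$-curves are the sections of an elliptic fibration, and triple points do occur. The next theorem extends the rational case of the result of [UU] to the whole Mordell--Weil group. We write $\langle\ ,\ \rangle$ for the height pairing.

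\begin{theorem}\label{ell}
Let $Y$ be the rational elliptic surface given by the pencil of cubics through eight very general points of $\PP^2$.

$(1)$ Any two distinct sections of $Y$ meet transversally.

$(2)$ Let $P,Q,R$ be distinct sections. If $Q-P$ and $R-P$ are independent in the Mordell--Weil group, then $P\cap Q\cap R=\emptyset$. If they generate a cyclic group $\ZZ w$, then $P\cap Q\cap R$ consists of exactly $\frac12\langle w,w\rangle-1$ points.
\end{theorem}

\begin{remark}
{\rm The idea behind Theorem \ref{cone} is to place the points on $D$ and move all of them by one translation. This gives a {\it complete} family in which the points never collide. The tangent cone of $F$ at $p_1$ contains the tangent line of $D$ only at the solutions of a linear equation in the group $D$, and these solutions are simple. On the other hand, since the tangent bundle of $\PP^n$ is ample, every component of the family of cones must contain that tangent line somewhere. So no component is multiple.}
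\end{remark}

Section 2 fixes the notation and states the known results that we use. In Section 3 we write down equations of the Weyl divisors for points on an elliptic curve, and reduce Theorem \ref{cone} to that case. Section 4 proves Theorem \ref{cone}, and Section 5 proves the statements on surfaces.

\section{Preliminaries}

{\bf A. Cremona transformations and Weyl classes}

\medskip
Let $n\geq2$ and $r\geq n+1$, and let $M\subset(\PP^n)^r$ be the set of $r$-tuples of distinct points. We identify the Picard groups of all $X(p)$, $p\in M$, with $\ZZ H\oplus\ZZ E_1\oplus\dots\oplus\ZZ E_r$. For $F=dH-\sum m_iE_i$, the space $H^0(X(p),F)$ is the space $L(F,p)$ of forms of degree $d$ with multiplicity at least $m_i$ at each $p_i$. There is no condition at $p_i$ if $m_i\leq0$.

Give the lattice the symmetric form for which $H,E_1,\dots,E_r$ are orthogonal, $(H,H)=n-1$ and $(E_i,E_i)=-1$. The class $\alpha=H-E_1-\dots-E_{n+1}$ has $(\alpha,\alpha)=-2$, and the reflection in it is
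$$
s(F)=F+k\alpha,\qquad k=(F,\alpha)=(n-1)d-(m_1+\dots+m_{n+1}).
$$
Let $W$ be the group generated by $s$ and the permutations of the $E_i$. The Weyl classes are the elements of $W\cdot E_1$. The group $W$ preserves the form and the linear function $(n+1)d-\sum m_i$. So every Weyl class satisfies
\begin{equation}\label{num}
(F,F)=-1,\qquad 1+\sum_{i=1}^r m_i=(n+1)d.
\end{equation}

Suppose that $p_1,\dots,p_{n+1}$ span $\PP^n$. For $i\leq n+1$, let $\ell_i$ be a nonzero linear form vanishing at all of these points except $p_i$. We call $p$ {\it admissible} if, in addition, no $\ell_i$ vanishes at a point $p_j$ with $j>n+1$. Put
$$
q_i=\prod_{j\leq n+1,\ j\neq i}\ell_j .
$$
Given a basis $x_1,\dots,x_{n+1}$ of linear forms, let $c$ be the standard Cremona transformation with $c^*x_i=q_i$. We define a new tuple $p'$ as follows. For $i\leq n+1$, the point $p_i'$ is the $i$-th coordinate point for this basis. For $j>n+1$, we put $p_j'=c(p_j)$.

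\begin{lemma}\label{cremona}
{\rm (cf.\ [DO, Chapter VI], [Mu])} Let $p$ be admissible. Then $c$ lifts to a birational map from $X(p)$ to $X(p')$ which is an isomorphism in codimension one, and an isomorphism if $n=2$. It pulls a class $F$ back to $s(F)$. The induced isomorphism $L(F,p')\to L(s(F),p)$ is
$$
\Phi\longmapsto c^*\Phi\Big/\prod_{i\leq n+1}\ell_i^{m_i}.
$$
\end{lemma}

Up to projective equivalence, $p\mapsto p'$ is an involution of the set of admissible tuples. Hence, by induction on the length of an element of $W$, the linear system of a Weyl class $F$ consists of a single prime divisor for general $p$. In particular, either $F$ is one of the $E_i$, or $d>0$ and all $m_i\geq0$.

The space $L(F,p)$ is the kernel at $p$ of a map of vector bundles on $M$. So $\dim L(F,p)\geq1$ for every $p\in M$. Equality holds on a Zariski open set, and over this set the spaces $L(F,p)$ form a line bundle.

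\begin{lemma}\label{nagata}
Let $n=2$, $r\geq3$ and $p\in M$. The class of every $(-1)$-curve on $X(p)$ is a Weyl class.
\end{lemma}

{\em Proof.} For very general $p$ this is Nagata's theorem [N] (see also [DuO]). By Kodaira's stability theorem [Ko], a $(-1)$-curve on any $X(p)$ deforms to a $(-1)$-curve of the same class on all nearby surfaces. Some of these are very general. \hfill$\square$

\bigskip
\noindent{\bf B. Elliptic normal curves}

\medskip
Let $D=\CC/\Lambda$, and let $\sigma$ be the Weierstrass sigma function of $\Lambda$. It is an odd entire function with $\sigma'(0)=1$. Its zeros are the points of $\Lambda$, and they are simple.

Let $V$ be the space of functions $\sigma^{n+1}f$, where $f$ is elliptic with poles only on $\Lambda$, of order at most $n+1$. Then $\dim V=n+1$, and
$$
\sigma(z-w_1)\cdots\sigma(z-w_{n+1})\in V\quad\mbox{whenever}\quad w_1+\dots+w_{n+1}=0 .
$$
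Two nonzero elements of $V$ with the same divisor are proportional.

We regard $V$ as the space of linear forms on $\PP^n$. This embeds $D$ as an elliptic normal curve, and every elliptic normal curve is projectively equivalent to one of these. For $n=2$ they are the smooth cubics. We write $[z]\in\PP^n$ for the image of $z\in\CC$. A form $\Phi\in\Sym^dV$ restricts to an entire function, which we denote by $\Phi(z)$.

\bigskip
\noindent{\bf C. Rational elliptic surfaces}

\medskip
Let $U\subset(\PP^2)^8$ be the open set over which $S=X(p)$ is a del Pezzo surface. For $p\in U$, every cubic through the eight points is integral and is smooth at each of them. Blowing up the base point of $|-K_S|$ gives an elliptic surface $Y\to\PP^1$ whose fibres are these cubics. We take the new exceptional curve $O$ as the zero section, and write $f$ for the class of a fibre.

\begin{lemma}\label{mw}
{\rm (cf.\ [Sh])} The Mordell--Weil lattice of $Y$ is $K_S^{\perp}\subset{\rm Pic}\,S$ with $\langle w,w\rangle=-w^2$, a lattice of type $E_8$. The section $P_w$ corresponding to $w$ has class $O+w+\frac12\langle w,w\rangle f$. In particular $P_w\cdot O=\frac12\langle w,w\rangle-1$, and the divisor $P_w-O$ has the same restriction as $w$ to every fibre.
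\end{lemma}

\section{Reduction to Points on an Elliptic Curve}

For $u\in\CC^r$ put $p(u)=([u_1],\dots,[u_r])$. The words ``for general $u$'' will mean outside a proper closed analytic subset of $\CC^r$. Our aim is to find an equation of each Weyl divisor which is holomorphic in $u$ and does not vanish identically on $D$ for {\it any} value of $u$.

Put
$$
a=-(u_1+\dots+u_{n+1}),\qquad b=\frac{n-1}{n+1}\,a,
$$
and define $u'\in\CC^r$ by
$$
u_i'=u_i+a-b\quad(i\leq n+1),\qquad u_j'=u_j-b\quad(j>n+1).
$$
The numbers attached in the same way to $u'$ are $-a$ and $-b$. So $u\mapsto u'$ is a linear involution of $\CC^r$.

Until the end of the proof of Lemma \ref{holo}, the indices $i,j$ run from $1$ to $n+1$. Put
$$
\Pi(z)=\prod_j\sigma(z-u_j),\qquad
\ell_i^u(z)=\sigma(z-u_i-a)\prod_{j\neq i}\sigma(z-u_j).
$$
Then $\ell_i^u$ is a nonzero element of $V$ for every $u$, and it depends holomorphically on $u$. We have
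\begin{equation}\label{dual}
\ell_i^u(u_j)=0\quad(j\neq i),\qquad
\ell_i^u(u_i)=-\sigma(a)\prod_{j\neq i}\sigma(u_i-u_j).
\end{equation}
Thus, for general $u$, the tuple $p(u)$ is admissible and the $\ell_i^u$ can be taken as the forms $\ell_i$ of Section 2. Let $q_i^u=\prod_{j\neq i}\ell_j^u\in\Sym^nV$, and let $c_u$ be the Cremona transformation defined by
$$
c_u^*\,\ell_i^{u'}=q_i^u .
$$

\begin{lemma}\label{shift}
For general $u$ and every $\Phi\in\Sym^dV$, we have
\begin{equation}\label{res}
(c_u^*\Phi)(z)=\Pi(z)^{(n-1)d}\,\Phi(z-b).
\end{equation}
Moreover $c_u$ transforms the tuple $p(u)$ into $p(u')$.
\end{lemma}

{\em Proof.} By the definitions,
$$
\ell_i^{u'}(z-b)=\sigma(z-u_i)\prod_{j\neq i}\sigma(z-u_j-a),
$$
and
$$
q_i^u(z)=\prod_{j\neq i}\frac{\sigma(z-u_j-a)\,\Pi(z)}{\sigma(z-u_j)}
=\Pi(z)^{n-1}\,\ell_i^{u'}(z-b).
$$
This is (\ref{res}) for a basis of $V$, and the general case follows by taking sums of products. So $c_u$ sends $[z]$ to $[z-b]$ whenever $\Pi(z)\neq0$. By (\ref{dual}) applied to $u'$, the coordinate points for the basis $\ell_i^{u'}$ are the $[u_i']$. \hfill$\square$

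\begin{lemma}\label{holo}
The linear map $c_u^*:V\to\Sym^nV$ extends holomorphically to all $u\in\CC^r$.
\end{lemma}

{\em Proof.} Fix $v\in V$. We expand $v$ in the basis $\ell_i^{u'}$ by means of (\ref{dual}), and get
$$
c_u^*v=\sum_i\frac{v(u_i')}{\sigma(a)\prod_{j\neq i}\sigma(u_i-u_j)}\ q_i^u .
$$
This has at most simple poles, along the hyperplanes $a=\omega$ and $u_i-u_j=\omega$ with $\omega\in\Lambda$. Let $\varepsilon=0$ be the equation of one of them. Let $R\in\Sym^nV$ be the value of $\varepsilon\,c_u^*v$ at a point which lies on this hyperplane and on no other. It suffices to show that $R=0$.

The right side of (\ref{res}) is holomorphic in $u$, so $R(z)$ is identically zero. If $a\in\Lambda$, then all the $\ell_j^u$ have the same divisor. So all the $q_j^u$ are proportional, and $R$ is a scalar multiple of $q_1^u$. If $u_i-u_j\in\Lambda$, then only the $i$-th and $j$-th terms contribute to $R$. In this case $\ell_i^u$ and $\ell_j^u$ have the same divisor, so $R$ is a scalar multiple of $q_i^u$. None of the functions $q_i^u(z)$ is identically zero. Hence $R=0$ in both cases. \hfill$\square$

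\begin{theorem}\label{tau}
For each Weyl class $F=dH-\sum m_iE_i$ there is a holomorphic map $\CC^r\to\Sym^dV$, $u\mapsto\Phi_F^u$, with the following properties.

$(1)$ For general $u$, the form $\Phi_F^u$ spans $L(F,p(u))$.

$(2)$ For every $u$,
\begin{equation}\label{norm}
\Phi_F^u(z)=\sigma\Big(z+\sum_{i=1}^rm_iu_i\Big)\prod_{i=1}^r\sigma(z-u_i)^{m_i}.
\end{equation}
\end{theorem}

{\em Proof.} For $F=E_1$ we take the constant $1$. The assertion is compatible with permutations of the points. So we assume it for $F$ and prove it for $s(F)$.

For general $u$ put
$$
\Phi_{s(F)}^u=c_u^*\Phi_F^{u'}\Big/\prod_{i\leq n+1}(\ell_i^u)^{m_i}.
$$
By Lemmas \ref{cremona} and \ref{shift}, this form spans $L(s(F),p(u))$.

Move any factor with $m_i<0$ into the numerator. Then the numerator is holomorphic on $\CC^r$ by Lemma \ref{holo}. The denominator is holomorphic in $u$, and is a nonzero form for every $u$. Multiplication by it therefore embeds one trivial vector bundle of forms on $\CC^r$ as a subbundle of another. The numerator lies in this subbundle for general $u$, and hence for all $u$. So the quotient extends holomorphically to $\CC^r$.

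It remains to check (\ref{norm}), and we may do so for general $u$. Put $\mu=m_1+\dots+m_{n+1}$, so that $k=(n-1)d-\mu$. By (\ref{res}), and by (\ref{norm}) for $F$, the function $(c_u^*\Phi_F^{u'})(z)$ equals
$$
\Pi(z)^{(n-1)d}\,\sigma\Big(z-b+\sum_{i=1}^r m_iu_i'\Big)
\prod_{i\leq n+1}\sigma(z-u_i-a)^{m_i}\prod_{j>n+1}\sigma(z-u_j)^{m_j}.
$$
Since $\ell_i^u(z)=\sigma(z-u_i-a)\Pi(z)/\sigma(z-u_i)$, division gives
$$
\Phi_{s(F)}^u(z)=\sigma\Big(z-b+\sum_{i=1}^r m_iu_i'\Big)
\prod_{i\leq n+1}\sigma(z-u_i)^{m_i+k}\prod_{j>n+1}\sigma(z-u_j)^{m_j}.
$$
Finally, by (\ref{num}),
$$
-b+\sum_{i=1}^r m_iu_i'=\sum_{i=1}^r m_iu_i+\mu a-(n+1)db
=\sum_{i=1}^r m_iu_i+k\sum_{i\leq n+1}u_i .
$$
This is (\ref{norm}) for $s(F)$. \hfill$\square$

\medskip
Let $A=M\cap D^r$, and let $\tilde A\subset\CC^r$ be its inverse image. For every $u\in\tilde A$, the form $\Phi_F^u$ lies in $L(F,p(u))$ by continuity, and it is nonzero by (\ref{norm}).

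Suppose now that $m_1>0$. Let $T_F^u$ be the term of degree $m_1$ in the Taylor expansion of $\Phi_F^u$ at $[u_1]$. Its value on the tangent vector $\partial/\partial z$ of $D$ is the coefficient of $(z-u_1)^{m_1}$ in (\ref{norm}), that is,
\begin{equation}\label{lead}
T_F^u(\partial/\partial z)=\sigma\Big(u_1+\sum_{i=1}^r m_iu_i\Big)\prod_{j\geq2}\sigma(u_1-u_j)^{m_j}.
\end{equation}

Let $M_F\subset M$ be the Zariski open set on which $\dim L(F,p)=1$ and a generator has multiplicity exactly $m_1$ at $p_1$. Over $M_F$ the divisors $F|_{E_1}$ form an algebraic family of hypersurfaces of degree $m_1$. By Theorem \ref{tau} and (\ref{lead}), the set $A_F=A\cap M_F$ is not empty.

\begin{lemma}\label{reduce}
If Theorem $\ref{cone}$ holds for $B=D^r$, then it holds for $B=(\PP^n)^r$.
\end{lemma}

{\em Proof.} Being reduced is a Zariski open condition on $M_F$, and having no common component is a Zariski open condition on $M_F\cap M_G$. By assumption each holds at some point of $A$. This gives (1) and (2).

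Suppose that (3) fails for $(\PP^n)^r$. The family over $M_F$ is a divisor in a smooth projective bundle, and it contains no fibre of that bundle. It is then a sum of two effective divisors of positive degree on the fibres. Restricting both to $A_F$, we see that (3) fails for $D^r$. \hfill$\square$

\section{Tangent Cones of the Weyl Divisors}

This section proves Theorem \ref{cone}. By Lemma \ref{reduce} we may take $B=D^r$.

Let $\pi:\EE\to A$ be the $\PP^{n-1}$-bundle whose fibre over $p$ is $E_1$, the space of tangent directions of $\PP^n$ at $p_1$. The tangent direction of $D$ defines a section $\Delta\subset\EE$, which we identify with $A$. We call a prime divisor on $\EE$ {\it horizontal} if it dominates $A$.

\begin{lemma}\label{meet}
Every horizontal prime divisor $Z\subset\EE$ meets $\Delta$.
\end{lemma}

{\em Proof.} Choose $p\in A$ such that $Z$ does not contain $\pi^{-1}(p)$. The curve
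$$
\Gamma=\{(p_1+t,\dots,p_r+t)\mid t\in D\}
$$
is complete and lies in $A$. The first projection identifies $\Gamma$ with $D$, and $\pi^{-1}(\Gamma)$ with the bundle of lines in $T_{\PP^n}|_D$.

The restriction of $Z$ to $\pi^{-1}(\Gamma)$ is an effective divisor, of some degree $e>0$ on the fibres. So it is defined by a nonzero section $\tau$ of $\Sym^e\Omega_{\PP^n}|_D\otimes{\cal L}$, for some line bundle ${\cal L}$ on $D$. By the Euler sequence, $\Sym^e\Omega_{\PP^n}$ is a subbundle of a direct sum of copies of $\OO(-e)$. Hence ${\cal L}\otimes\OO_D(-e)$ has a nonzero section, and
$$
\deg{\cal L}\geq e(n+1)>0 .
$$
The restriction of $\tau$ to $\Delta$ is a section of $\Omega_D^{\otimes e}\otimes{\cal L}\cong{\cal L}$. It therefore has a zero, which is a point of $Z\cap\Delta$. \hfill$\square$

\medskip
Let $F$ be a Weyl class with $m_1>0$. Let $Z_F$ be the effective divisor on $\EE$ which has only horizontal components and whose fibre over $p\in A_F$ is $F|_{E_1}$. Using the group law of $D$, put
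$$
\Theta_F=\{p\in A\mid (m_1+1)p_1+m_2p_2+\dots+m_rp_r=0\}.
$$
This is an open subset of the kernel of a nonzero homomorphism $D^r\to D$. We regard it as a reduced divisor on $A$.

\begin{lemma}\label{simple}
The section $\Delta$ is not contained in $Z_F$, and $Z_F|_\Delta\leq\Theta_F$.
\end{lemma}

{\em Proof.} We may check this after pulling back by the unramified covering $\tilde A\to A$. The forms $T_F^u$ depend holomorphically on $u\in\tilde A$, so they define an effective divisor $Z'$ on the pull-back of $\EE$. Over $A_F$ it coincides with the pull-back of $Z_F$. Since $Z_F$ has only horizontal components, its pull-back is at most $Z'$.

The restriction of $Z'$ to $\Delta$ is the divisor of the function (\ref{lead}). The factors $\sigma(u_1-u_j)$ have no zero on $\tilde A$. The remaining factor vanishes exactly over $\Theta_F$, and to the first order. \hfill$\square$

\medskip
{\em Proof of Theorem $\ref{cone}$.} By Lemmas \ref{meet} and \ref{simple}, each component $Z$ of $Z_F$ restricts to a {\it nonzero} effective divisor $Z|_\Delta$ on $A$.

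(1) If $2Z\leq Z_F$, then $2Z|_\Delta\leq\Theta_F$. This is impossible because $\Theta_F$ is reduced. So $Z_F$ is reduced. As the characteristic is zero, its general fibre over $A$ is reduced too.

(2) Suppose that $Z_F$ and $Z_G$ have a common component. Then so do $\Theta_F$ and $\Theta_G$. Write $G=d'H-\sum m_i'E_i$. Comparing the tangent spaces of $\Theta_F$ and $\Theta_G$, we find a number $\lambda$ with
$$
(m_1'+1,m_2',\dots,m_r')=\lambda\,(m_1+1,m_2,\dots,m_r).
$$
Adding the coordinates and using (\ref{num}) gives $d'=\lambda d$. Thus $G=E_1+\lambda(F-E_1)$. Now
$$
(E_1,F-E_1)=m_1+1,\qquad (F-E_1,F-E_1)=-2(m_1+1),
$$
and therefore
$$
-1=(G,G)=-1+2\lambda(1-\lambda)(m_1+1).
$$
So $\lambda=0$ or $1$, which means $G=E_1$ or $G=F$. Both are excluded by hypothesis. Hence $Z_F\cap Z_G$ has codimension at least two in $\EE$, and its general fibre has codimension at least two in $E_1$.

(3) If $\gcd(m_1+1,m_2,\dots,m_r)=1$, then the kernel defining $\Theta_F$ is isomorphic to $D^{r-1}$. So $\Theta_F$ is irreducible, and it cannot be greater than or equal to a sum of two nonzero effective divisors. Thus $Z_F$ is a prime divisor, and its generic fibre is irreducible over $\CC(A)$. \hfill$\square$

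\section{Exceptional Curves on Rational Surfaces}

From now on $n=2$. We prove Theorem \ref{main} and Corollary \ref{cor}, and then Theorem \ref{ell}.

\medskip
{\em Proof of Theorem $\ref{main}$.} If $r\leq2$, the only $(-1)$-curves are the $E_i$ and the transform of the line $p_1p_2$, and the theorem is clear. Let $r\geq3$. For distinct Weyl classes $E,F,G$, consider the following condition on $p\in M$.

\begin{quote}
$(*)$ The classes $E,F,G$ are represented by $(-1)$-curves on $X(p)$, the curves $E$ and $F$ meet transversally, and $E\cap F\cap G=\emptyset$.
\end{quote}

This condition is Zariski open. Indeed, the three linear systems have dimension zero on an open set, and their members form flat proper families over it. In such families smoothness, transversality and emptiness of an intersection are open conditions.

We show that $(*)$ holds at $p(u)$ for general $u$. By Lemmas \ref{cremona} and \ref{shift}, for general $u$ there is an isomorphism $X(p(u))\cong X(p(u'))$ which acts on classes by $s$. The map $u\mapsto u'$ is a linear automorphism of $\CC^r$, and so is a permutation of the coordinates. It follows that each Weyl class is represented by a $(-1)$-curve for general $u$. It also follows that our assertion for $(E,F,G)$ is equivalent to the same assertion for $(wE,wF,wG)$, for any $w\in W$.

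We may therefore assume $E=E_1$. If $F\cdot E_1=0$, then $F$ and $E_1$ are disjoint and there is nothing more to prove. Otherwise Theorem \ref{cone}(1) says that $F$ is transversal to $E_1$. If $G\cdot E_1=0$, the triple intersection is empty. If $G\cdot E_1>0$, it is empty by Theorem \ref{cone}(2).

Thus $(*)$ defines a Zariski open subset of $M$ which meets $A$. There are countably many triples of Weyl classes. So all the conditions $(*)$ hold at a very general point of $M$, and also at a very general point of $A$. By Lemma \ref{nagata} they account for all $(-1)$-curves. \hfill$\square$

\medskip
{\em Proof of Corollary $\ref{cor}$.} (1) A $(-1)$-curve of the given class meets $E_i$ transversally in $m_i$ points, and these are the tangent directions of its image at $p_i$. Two such curves do not meet on $E_i$, by Theorem \ref{main}(2) with $E_i$ as the third curve. Away from the $E_i$ the map $X\to\PP^2$ is an isomorphism, so the remaining singular points of a union are nodes.

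(2) The Jacobian curve is the image of $\sum F_j$, whose class is
$$
K_X+3\Big(dH-\sum m_iE_i\Big)=3(d-1)H-\sum(3m_i-1)E_i .
$$
The $F_j$ are smooth and disjoint, so the assertion follows from (1). \hfill$\square$

\medskip
{\em Proof of Theorem $\ref{ell}$.} We use the notation of Section 2.C. Let $N$ be the space of integral plane cubics, and let $J\to N$ be the relative ${\rm Pic}^0$ of the universal cubic. Put
$$
T=\{(p,C)\in U\times N\mid p_1,\dots,p_8\in C\}.
$$
The first projection makes $T$ a $\PP^1$-bundle over $U$, whose fibre over $p$ is the base of the elliptic surface $Y$. By the second projection, $T$ is an open subset of the eightfold fibre power over $N$ of the smooth locus of the universal cubic.

For $w=dH-\sum m_iE_i\in K_S^\perp$ define
$$
\varphi_w:T\to J,\qquad (p,C)\longmapsto\OO_C(d)\Big(-\sum m_ip_i\Big).
$$
The zero section identifies the smooth loci of the fibres with $J$. By Lemma \ref{mw}, the section $P_w$ then becomes $\varphi_w$. So the scheme $P_w\cap O$ on $Y$ is the fibre over $p$ of the zero scheme of $\varphi_w$.

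Let $w_1,\dots,w_h\in K_S^\perp$ be linearly independent. Their vectors $(m_1,\dots,m_8)$ are independent too, because $3d=\sum m_i$. Over a fixed $C\in N$ the smooth locus of $C$ is a torsor under ${\rm Pic}^0C$, and the differential of $\varphi_w$ is given by $-(m_1,\dots,m_8)$. Hence
$$
(\varphi_{w_1},\dots,\varphi_{w_h}):T\longrightarrow J\times_N\dots\times_NJ
$$
is a smooth morphism. Its zero scheme is thus empty, or smooth of dimension $\dim U+1-h$.

For $h=1$, generic smoothness shows that $P_w\cap O$ is finite and reduced for general $p$. For $h=2$, the zero scheme does not dominate $U$, so $P_{w_1}\cap P_{w_2}\cap O=\emptyset$ for general $p$. For very general $p$ these statements hold for all choices of the vectors at once. Since translation by a section is an automorphism of $Y$, we obtain (1) and the first part of (2).

Finally, suppose that $Q-P$ and $R-P$ generate $\ZZ w$. The three sections pass through one point of a fibre exactly when $P_w$ meets $O$ in that fibre. By (1) and Lemma \ref{mw}, there are $\frac12\langle w,w\rangle-1$ such fibres. \hfill$\square$

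\begin{remark}
{\rm Let $r=9$ and $F_k=E_9+k(E_1-E_2)-k^2K_X$ for $k\in\ZZ$. On the surface $Y$, with $O=E_9$, these are the multiples of a section of height $2$. By Theorem \ref{ell}, all the curves $F_{2k}$ pass through the same three points. When the ninth point is moved to a very general position, these curves deform, and by Theorem \ref{main} no three of them are concurrent.}
\end{remark}

\section*{References}

\begin{description}
\item[{\rm [Ch]}] X. Chen: {\em A simple proof that rational curves on $K3$ are nodal}, Math. Ann. {\bf 324} (2002), 71--104.

\item[{\rm [dF]}] T. de Fernex: {\em Negative curves on very general blow-ups of $\PP^2$}, in: Projective Varieties with Unexpected Properties, de Gruyter, 2005; arXiv:math/0512631.

\item[{\rm [DO]}] I. Dolgachev and D. Ortland: {\em Point sets in projective spaces and theta functions}, Ast\'erisque {\bf 165} (1988).

\item[{\rm [DuO]}] O. Dumitrescu and B. Osserman: {\em An observation on $(-1)$-curves on rational surfaces}, arXiv:1709.03518.

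\item[{\rm [Fo]}] C. Fontanari: {\em Towards bounded negativity of self-intersection on general blown-up projective planes}, arXiv:1012.4989.

\item[{\rm [GLS]}] G.-M. Greuel, C. Lossen and E. Shustin: {\em Geometry of families of nodal curves on the blown-up projective plane}, Trans. Amer. Math. Soc. {\bf 350} (1998), 251--274.

\item[{\rm [GP]}] L. G\"ottsche and R. Pandharipande: {\em The quantum cohomology of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. {\bf 48} (1998), 61--90.

\item[{\rm [KMNOY]}] K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada: {\em Point configurations, Cremona transformations and the elliptic difference Painlev\'e equation}, S\'emin. Congr. {\bf 14} (2006), 169--198.

\item[{\rm [Ko]}] K. Kodaira: {\em On stability of compact submanifolds of complex manifolds}, Amer. J. Math. {\bf 85} (1963), 79--94.

\item[{\rm [Mu]}] S. Mukai: {\em Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, Encyclopaedia Math. Sci. {\bf 132}, Springer, 2004, 123--129.

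\item[{\rm [N]}] M. Nagata: {\em On rational surfaces, II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. {\bf 33} (1960), 271--293.

\item[{\rm [Sh]}] T. Shioda: {\em On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli {\bf 39} (1990), 211--240.

\item[{\rm [UU]}] D. Ulmer and G. Urz\'ua: {\em Transversality of sections on elliptic surfaces with applications to elliptic divisibility sequences and geography of surfaces}, Selecta Math. (N.S.) {\bf 28} (2022); arXiv:1908.02208.
\end{description}

\end{document}
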